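\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathbf g}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[A Universal Harnack Inequality]{A Universal Harnack Inequality for Heat Equations with Nonlinearities of Arbitrarily Rapid Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

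\begin{document}

\begin{abstract}
We consider nonnegative solutions of $u_t=\Delta u+f(u)$ in any dimension, where $f$ is supercritical with respect to the Trudinger--Moser growth $\exp(u^2)$ and may grow arbitrarily fast. We prove that
\[
u(z')\ge\min\left\{u(z),\ \gamma f^{-1}\left(d(z,z')^{-2}\right)\right\}-C,
\]
where $d$ is the parabolic distance, and we determine the sharp threshold for $\gamma$. The inequality is local, has no time lag and holds up to the blow-up time, with $C$ independent of the solution. It follows, without any type I, symmetry or stability hypothesis, that every interior blow-up point is nondegenerate and that a solution which blows up leaves the critical Morse--Transue space. Moreover, the solutions form a normal family whose limits are regular off a closed set of parabolic codimension at least two. The main tool is a logarithmic virial inequality for Newtonian potentials, valid in all dimensions $n\ge3$.
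\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the singularities of nonnegative solutions of
\begin{equation}\tag{NHE}\label{nhe}
u_t=\Delta u+f(u)
\end{equation}
in $n\ge1$ space dimensions, when no upper limit is placed on the growth of $f$. For a large class of such $f$, Fujishima, Hisa and Laister \cite{FHL} identified the critical space for the Cauchy problem. If the Young's function $\Phi$ grows like $f$, then the problem is locally well-posed in the Morse--Transue space $M^\Phi$, whereas some nonnegative data in the Orlicz space $L^\Phi$ admit no nonnegative solution. The model singularity separating the two spaces is $f^{-1}(|x|^{-2})$.

That theory describes the singularities which the equation removes. We ask which singularities it can create or sustain. Must a solution which blows up develop a singularity of the critical strength, or can it form a spike too thin to be seen in $M^\Phi$? What regularity remains after blow-up, or when the data lie outside $M^\Phi$?

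For power nonlinearities such questions are approached through scale invariance and $\eps$-regularity. For rapidly growing $f$ there is no scale invariance, and there is a more serious obstacle. Let $W(u)=\int_0^uf$. Near a large value $K$ of the solution, \eqref{nhe} typically resembles Liouville's equation, and so has steady states concentrated along $(n-2)$-planes. We call these \emph{filaments}. Per unit area of the plane, a filament of height $K$ has mass of order $W(K)/f(K)$ and energy of order $KW(K)/f(K)$. For $f(u)=\exp(u^p)$ with $p>2$, and for faster growth, both quantities tend to zero as $K\to\infty$. Thus there is no energy gap. A solution of very small energy might contain arbitrarily many filaments of different heights, bundled together on arbitrarily many scales.

Our approach uses the fact that filaments attract one another. A bundle in equilibrium can carry no more mass than its pressure $W(u)$ will support. Beyond Trudinger--Moser growth this mass is too small to lift the solution from a bounded background to the height $K$. Theorem A makes this precise without locating or counting any filaments.

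\subsection{Overview of the Main Results}
Precise statements are given in Section \ref{sec:main}. The first result makes no reference to a nonlinearity.

\medskip\noindent
{\bf Theorem A (outline).} \emph{If $-\Delta v=\mu\ge0$ and $\mu\nabla v=\nabla P$ up to an integrable force, then $\int|\nabla v|^2$ is at most $(2+\eps)\int P\log_+P$ plus terms of lower order.}
\medskip

For a steady state of \eqref{nhe} one has $P=W(u)$, and the Dirichlet energy is essentially $\int uf(u)$. Theorem A therefore becomes an a priori estimate as soon as
\begin{equation}\label{super}
p_f:=\liminf_{u\to\infty}\frac{uf(u)}{W(u)\log W(u)}>2 .
\end{equation}
This is our only growth assumption. We have $p_f=p$ for $f(u)=\exp(u^p)$ and $p_f=\infty$ for $f(u)=\exp\exp u$. Neither convexity nor regular variation is required.

\medskip\noindent
{\bf Theorem B and Corollary B (outline).} \emph{There is an explicit constant $c_f\in[1-2/p_f,1]$ such that, for each $\gamma<c_f$, all nonnegative solutions satisfy locally}
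\[
u(z')\ge\min\left\{u(z),\ \gamma f^{-1}\left(d(z,z')^{-2}\right)\right\}-C
\]
\emph{with one and the same $C$. For regular $f$ and $n\ge2$ this fails when $\gamma>c_f$. Near any blow-up point $(a,T)$,}
\[
u(x,t)\ge\gamma f^{-1}\left(\frac1{|x-a|^2+T-t}\right)-C .
\]

\medskip\noindent
{\bf Theorem C and Corollary C (outline).} \emph{The nonnegative solutions are precompact for locally uniform convergence in $[0,\infty]$. Every limit is a weak solution, classical off a closed set of parabolic dimension at most $n$. For convex $f$ the same regularity holds for the minimal solution with arbitrary nonnegative data. The final profile of a solution which blows up never belongs to $M^\Phi$.}

\subsection{Background}
Nondegeneracy of blow-up for subcritical powers is due to Giga and Kohn \cite{GK}. For general nonlinearities, Fujishima, Ichiya and Ioku \cite{FII} recently proved that
\[
\liminf_{t\to T}\frac{T-t}{F(u(a,t))}>0,\qquad F(u):=\int_u^\infty\frac{ds}{f(s)},
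\]
at each interior blow-up point of a \emph{type I} solution, provided $f'F$ has a finite limit. See also \cite{Ch} for refined asymptotics under rapid growth. Their bound is finer than ours where it applies, but the type I property is a hypothesis there. Theorem B applies to every solution, and uniformly.

Even for steady states, $\eps$-regularity under exponential growth is delicate. For $-\Delta u=e^u$ it was proved by Da Lio \cite{DL} when $n=3$, and only recently by Fu, Wang, Wang and Wu \cite{FWWW} in all dimensions, assuming small energy. Estimates valid for general $f$ are known for \emph{stable} solutions \cite{CFRS,FF}. Growth beyond $\exp(u^2)$ has been studied in detail for radial steady states in the plane. Kumagai \cite{Ku} obtained singular solutions under a supercriticality condition of the same kind as \eqref{super}, and Naimen \cite{Na} described the infinite towers of bubbles formed by large solutions. The neck outside the top bubble of such a tower is what makes $c_f$ optimal. We know of no earlier nondegeneracy or partial regularity theorem for \eqref{nhe} in this range that is free of assumptions on the solution.

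Theorem A is analogous to the energy identity of Naber and Valtorta \cite{NV} for stationary harmonic maps. From that work we take the idea of applying a Pohozaev identity transversally to an approximating submanifold, and from \cite{CN} the cone-splitting argument. In our setting the necks carry the energy, and the number of bubbles is not controlled. The positivity of $\mu$ compensates for this. We also use Struwe's monotonicity formula \cite{St}, Kaplan's method \cite{Ka}, Simon's absorption argument \cite{Si} and the concave truncation of \cite{BCMR}.

\section{Preliminaries}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\log_+=\max\{\log,0\}$. For $z=(x,t)$ and $z'=(x',t')$ we set
\[
d(z,z')=\left(|x-x'|^2+|t-t'|\right)^{1/2},\qquad Q_r(z)=B_r(x)\times(t-r^2,t+r^2).
\]
Parabolic dimension means Hausdorff dimension with respect to $d$, so that space-time has dimension $n+2$. The letters $C$ and $c$ denote positive constants which may vary from line to line. Increasing means nondecreasing.

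\subsection{The Nonlinearity}
Our standing assumption is the following.
\begin{itemize}[leftmargin=3em]
\item[{\bf(S)}] $f\colon[0,\infty)\to[0,\infty)$ is increasing, locally Lipschitz, not identically zero, and satisfies \eqref{super}.
\end{itemize}
We put $f^{-1}(y)=\inf\{u\ge0: f(u)>y\}$ and
\begin{equation}\label{cf}
c_f=\liminf_{k\to\infty}\ \frac1k\,\inf_{u\ge k}\left(u-\frac{2W(u)}{f(u)}\log\frac{W(u)}{W(k)}\right).
\end{equation}
Clearly $0<1-2/p_f\le c_f\le1$.

Fix $p\in(2,p_f)$ and $u_0$ such that $W(u_0)\ge e$ and $uf\ge pW\log W$ on $[u_0,\infty)$. Then $u^{-p}\log W(u)$ is increasing on this interval. Together with the monotonicity of $f$, this gives
\begin{gather}
W\le Cf\ \text{ on }[0,\infty),\qquad W\le C(\log W)^{\frac1p-1}f\ \text{ on }[u_0,\infty),\label{Wf}\\
(k-u)_+f(u)\le W(k)\qquad\text{for all }u,k\ge0,\label{fW}
\end{gather}
and hence, for all large $y$ and all $s\ge1$,
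\begin{equation}\label{inv}
W^{-1}(y)-1\le f^{-1}(y)\le W^{-1}(y),\qquad W^{-1}(y^s)\le s^{1/p}W^{-1}(y).
\end{equation}

\begin{lemma}\label{lem:f}
Let $0<\gamma<c_f$. There exist $\eta\in(0,1)$ and $k_0\ge u_0$ such that, for all $k\ge k_0$ and $u,b\ge0$,
\[
2W(u)\log_+\frac{W(u)}{W(k)}\le(1-\eta)f(u)(u-b)+f(u)(b-\gamma k)_++W(k).
\]
\end{lemma}
\begin{proof}
Choose $\gamma'\in(\gamma,c_f)$. If $u\ge k$ and $k$ is large, the left side is at most $f(u)(u-\gamma'k)$, and also at most $\frac2puf(u)$. Averaging these bounds with weights $\gamma/\gamma'$ and $1-\gamma/\gamma'$, we find that it is at most $(1-\eta)f(u)(u-\gamma k)_+$ for some $\eta>0$. This is trivially true for $u<k$ as well. Now write $(u-\gamma k)_+=(u-b)+(b-\gamma k)+(\gamma k-u)_+$ and use \eqref{fW}.
\end{proof}

\subsection{Solution Concepts}
Let $\Omega\subseteq\R^n$ be open. A \emph{solution} in $\Omega\times(0,T)$ is a nonnegative function $u\in C^{2,1}(\Omega\times(0,T))$ satisfying \eqref{nhe}. No initial or boundary condition is imposed. A point $a\in\Omega$ is a \emph{blow-up point} if $u$ is unbounded in every neighbourhood of $(a,T)$. Since $f$ is locally Lipschitz, $\nabla u_t$ is continuous, and the density $e=\frac12|\nabla u|^2-W(u)$ satisfies
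\begin{equation}\label{energy}
e_t=\dv(u_t\nabla u)-u_t^2,\qquad \nabla e=\dv(\nabla u\otimes\nabla u)-u_t\nabla u .
\end{equation}

For the Cauchy problem we follow \cite{FHL}. With $S(t)$ the heat semigroup, an \emph{integral solution} with datum $\varphi$ is an a.e.\ finite function satisfying
\[
u(t)=S(t)\varphi+\int_0^tS(t-s)f(u(s))\,ds .
\]
For an $N$-function $\Phi$, the space $M^\Phi$ consists of those $\varphi$ with $\int_{\R^n}\Phi(A|\varphi|)<\infty$ for all $A>0$. We write $\Phi\gtrsim f$ if $f(u)\le\Phi(Ku)$ for some $K$ and all large $u$.

\section{Main Results}\label{sec:main}

\subsection{Theorem A: A Logarithmic Virial Inequality}
For $n\ge3$, let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^n$.

\begin{theoremA}
Let $n\ge3$. Let $\mu\ge0$ be bounded, measurable and not a.e.\ zero, and let $P\ge0$ be Lipschitz, both with compact support in $\R^n$. Set
\[
v=\Gamma*\mu,\qquad E=\int_{\R^n}|\nabla v|^2,\qquad \g=\mu\nabla v-\nabla P .
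\]
Then for every $\eps>0$,
\begin{equation}\label{A}
E\le(2+\eps)\int_{\R^n}P\log_+\frac PE+\eps\|\g\|_1+C(n,\eps)\|\mu\|_1^2 .
\end{equation}
\end{theoremA}

\begin{rem}
The constant $2$ comes from the plane. There an equilibrium of mass $M$ satisfies the virial identity $M^2=8\pi\int P$. If it has width $\lambda$, its energy is about $\frac{M^2}{2\pi}\log\frac1\lambda$, which is about $2\int P\log P$.
\end{rem}

\subsection{Theorem B and Corollary B: The Harnack Inequality}

\begin{theoremB}
Let $f$ satisfy {\bf(S)}.
\begin{itemize}[leftmargin=2em]
\item[(a)] (Harnack inequality). Let $n\ge1$, $0<\gamma<c_f$, and let $\K$ be a compact subset of $\Omega\times(0,T]$. There exists $C=C(f,\gamma,\Omega,T,\K)$ such that every solution $u$ in $\Omega\times(0,T)$ satisfies
\begin{equation}\label{B}
u(z')\ge\min\left\{u(z),\ \gamma f^{-1}\left(d(z,z')^{-2}\right)\right\}-C
\end{equation}
for all distinct $z,z'\in\K\cap\{t<T\}$.
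\item[(b)] (Optimality). Let $n\ge2$, $f\in C^1$ and $f'(u)F(u)\to1$ as $u\to\infty$. Then the statement in (a) is false for every $\gamma>c_f$.
\end{itemize}
\end{theoremB}

\begin{corollaryB}[Nondegeneracy of blow-up]
Let $f$ satisfy {\bf(S)} and let $u$ be a solution in $\Omega\times(0,T)$.
\begin{itemize}[leftmargin=2em]
\item[(a)] $u$ extends to a continuous map $\Omega\times(0,T]\to[0,\infty]$, and $a$ is a blow-up point if and only if $u(a,T)=\infty$.
\item[(b)] Let $a$ be a blow-up point, $0<\gamma<c_f$ and $L>0$. For $(x,t)$ near $(a,T)$,
\begin{gather}
u(x,t)\ge\gamma f^{-1}\left(\frac1{|x-a|^2+T-t}\right)-C,\label{lower}\\
\fint_{B_{L\sqrt{T-t}}(a)}u(\cdot,t)\le f^{-1}\left(\frac1{T-t}\right)+C_L.\label{upper}
\end{gather}
\end{itemize}
\end{corollaryB}

\begin{rem}
The strict inequality in \eqref{super} is needed. For nonlinearities behaving like $u\exp(u^2-\alpha u)$ with $\alpha>0$, for which $p_f=2$, Mancini and Thizy \cite{MT} constructed positive steady states in a disc whose maxima tend to infinity and which converge to a bounded function away from the centre. These violate \eqref{B} for every $\gamma>0$. We also stress that \eqref{upper} is a bound in the mean. We do not claim that blow-up is of type I.
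\end{rem}

\subsection{Theorem C and Corollary C: Compactness and Partial Regularity}

\begin{theoremC}
Let $f$ satisfy {\bf(S)}. Every sequence of solutions in $\Omega\times(0,T)$ has a subsequence which converges, as maps into the compact space $[0,\infty]$, locally uniformly on $\Omega\times(0,T]$. The limit $u$ is continuous with values in $[0,\infty]$ and has the following properties in $\Omega\times(0,T)$.
\begin{itemize}[leftmargin=2em]
\item[(a)] $|\nabla u|^2+u_t^2+uf(u)$ is locally integrable, and \eqref{nhe} holds in the sense of distributions.
\item[(b)] $u$ is a classical solution off the relatively closed set $\Sigma=\{u=\infty\}$, which has parabolic dimension at most $n$.
\end{itemize}
For $n\ge2$ the bound on the dimension is attained for every $f$ satisfying {\bf(S)}.
\end{theoremC}

\begin{corollaryC}[The Cauchy problem]
Let $f$ satisfy {\bf(S)} and $f(0)=0$.
\begin{itemize}[leftmargin=2em]
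\item[(a)] Suppose $f\in C^1$ is convex and positive on $(0,\infty)$. If a measurable datum $\varphi\ge0$ admits a nonnegative integral solution in $\R^n\times(0,T)$, then the minimal one is continuous with values in $[0,\infty]$ and has properties (a) and (b) of Theorem C.
\item[(b)] Let $\Phi\gtrsim f$ be an $N$-function. If $u$ is a solution in $\R^n\times(0,T)$ and $\limsup_{t\to T}\|u(t)\|_\infty=\infty$, then $u(\cdot,T)\notin M^\Phi$.
\end{itemize}
\end{corollaryC}

In \cite[Remark 3.3(a)]{FHL} the possibility is raised that a solution might blow up in $L^\infty$ and yet continue as an $M^\Phi$-mild solution. In the setting of Corollary C(b), the state at the blow-up time does not even belong to the space.

\section{Proof of Theorem A}
We decompose $E$ into contributions from each length scale $r$, and show that each contributes at most about $4\int P$. The logarithm in \eqref{A} counts the scales at which a given value of $P$ matters. The bound for one scale is a virial inequality transverse to a plane (Lemmas \ref{lem:virial} and \ref{lem:fourier}). It is available wherever the energy density is nearly constant from scale to scale (Lemma \ref{lem:flat}). The remaining places are paid for by the change in density.

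In this section $\nu$ denotes the measure $|\nabla v|^2dx$, we write $\mu(B)=\int_B\mu$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. A \emph{plane} is an affine subspace of dimension $n-2$. Given a plane, $(y,z)\in\R^2\times\R^{n-2}$ denote Euclidean coordinates in which it is $\{y=0\}$. \emph{Rescaling} $B_\ell(a)$ to $B_1$ means replacing $(v,\mu,P,\g)$ by $(v,\ell^2\mu,\ell^2P,\ell^3\g)(a+\ell\,\cdot)$.

Since $v\in W^{2,q}_{\rm loc}$ for all finite $q$, every compactly supported Lipschitz vector field $X$ satisfies
\begin{equation}\label{stat}
\int\left(\tfrac12|\nabla v|^2\dv X-DX\,\nabla v\cdot\nabla v\right)=-\int\mu\,X\cdot\nabla v=\int\left(P\dv X-\g\cdot X\right).
\end{equation}

\subsection{Lemmata}
Fix a smooth decreasing function $\phi\colon[0,\infty)\to[0,\infty)$ vanishing on $[4,\infty)$, with $\phi\ge1$ and $-\phi'\ge1$ on $[0,1]$. Writing $\xi=x'-x$, and evaluating $\phi$ and $\phi'$ at $|\xi|^2/r^2$, we define
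\begin{align*}
\theta(x,r)&=r^{2-n}\int|\nabla v|^2\phi\,dx', & R(x,r)&=-4r^{-n}\int(\xi\cdot\nabla v)^2\phi'\,dx',\\
V(x,r)&=r^{2-n}\int(\xi\cdot\nabla v)\nabla v\,\phi\,dx', & \varpi(x,r)&=r^{2-n}\int_{B_{2r}(x)}(P+r|\g|)\,dx'.
\end{align*}

\begin{lemma}\label{lem:basic}
With $C=C(n)$,
\begin{gather}
\int_{B_r(a)}\int_{B_r(a)}\Gamma(x-x')\mu(x)\mu(x')\,dx\,dx'\le C\nu(B_{2r}(a)),\label{local}\\
|r\partial_r\theta-R|\le C\varpi,\qquad|\partial_rV|\le C(R+\varpi),\qquad|V|\le2r\theta.\label{mono}
\end{gather}
\end{lemma}
\begin{proof}
Let $w=\Gamma*(\mu1_{B_r(a)})$, and let $\chi$ be a standard cut-off between $B_r(a)$ and $B_{2r}(a)$. The left side of \eqref{local} equals $\|\nabla w\|_2^2$. By Hardy's inequality,
\[
\|\nabla w\|_2^2\le\int\mu\chi w=\int\nabla v\cdot\nabla(\chi w)\le C\nu(B_{2r}(a))^{1/2}\|\nabla w\|_2,
\]
which gives \eqref{local}.

By scaling it suffices to prove \eqref{mono} at $r=1$. The first estimate is \eqref{stat} with $X=\phi\,\xi$, and the third is obvious. For the second, let $\mathbf e$ be a unit vector and $s=|\xi|^2$. Take $X=\alpha(s)\mathbf e+\phi(s)(\mathbf e\cdot\xi)\xi$, where $2\alpha'=-(n-1)\phi-2s\phi'$ and $\alpha=0$ on $[4,\infty)$. Then $\dv X=2\phi\,\mathbf e\cdot\xi$, and the integrand on the left of \eqref{stat} is
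\[
\left((n-2)\phi+2s\phi'\right)(\xi\cdot\nabla v)(\mathbf e\cdot\nabla v)-2\phi'\,(\mathbf e\cdot\xi)(\xi\cdot\nabla v)^2.
\]
The first term integrates to $-\mathbf e\cdot\partial_rV$ and the second to $O(R)$.
\end{proof}

The bound for $\partial_rV$ is linear in $R$. This is what makes \eqref{flat3} below linear in $h$.

\begin{lemma}[Flatness]\label{lem:flat}
Suppose $D:=\nu(B_{1/4})>0$ and $\nu(B_{16})\le KD$. Set
\[
h(x)=\int_0^5\frac{R(x,r)+\varpi(x,r)}{\theta(x,r)+D}\,dr,\qquad b=\int_{B_{1/2}}h\,d\nu .
\]
There are $c_0$ and $C$, depending only on $n$ and $K$, with the following property. If $b\le c_0D$, then there exist a plane $\Pi$ and planes $\Pi_a$, $a\in B_{1/4}$, such that for $x\in B_{1/2}$ and $0<s\le1$,
\begin{gather}
\int_{B_3}(P+|\g|)\le Cb,\qquad\nu(B_s(x))\le C(s^{n-2}D+b),\label{flat1}\\
\int_{B_{1/2}}\dist(\cdot,\Pi)^2\,d\nu\le Cb,\label{flat2}\\
\dist(x,\Pi_a)\le C\left(h(x)+\sqrt{b/D}\,|x-a|^2\right).\label{flat3}
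\end{gather}
\end{lemma}
\begin{proof}
\emph{Step 1: the plane $\Pi$.} The set $\mathcal G=\{x\in B_{1/4}:h(x)\le2b/D\}$ has $\nu(\mathcal G)\ge D/2$. Considering only $r\in[4,5]$ in the definition of $h$, we see that
\begin{equation}\label{good}
\int_{B_3}\left(|(x'-x)\cdot\nabla v|^2+P+|\g|\right)dx'\le Cb,\qquad x\in\mathcal G .
\end{equation}
For $x\in B_{1/2}$, \eqref{mono} now gives $\theta(x,s)\le\theta(x,1)+Cs^{2-n}b$, and \eqref{flat1} follows.

The part of $B_{1/4}$ within distance $s$ of an affine subspace of dimension $n-3$ is covered by $Cs^{3-n}$ balls of radius $s$. Its $\nu$-measure is therefore at most $CsD+Cs^{3-n}b$. This is less than $D/2$ if first $s$ and then $c_0$ are chosen small. Hence we can select $x_0,\dots,x_{n-2}\in\mathcal G$, each at distance at least $s$ from the affine span of its predecessors. Let $\Pi$ be the plane through these points. Linear combinations of the functions $(x'-x_i)\cdot\nabla v$ in \eqref{good} give
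\begin{equation}\label{tilt}
\int_{B_3}\left(|\nabla_zv|^2+|y\cdot\nabla_yv|^2\right)\le Cb .
\end{equation}

\emph{Step 2: both normal directions carry energy.} Let $\alpha=b+\int_{B_{1/2}}(\partial_{y_2}v)^2$. By \eqref{tilt}, $\int_{B_{1/2}}(y_1\partial_{y_1}v)^2\le C\alpha$. Take $X=\chi y_1\nabla y_1$ in \eqref{stat}, where $\chi$ is a cut-off between $B_{1/4}$ and $B_{1/2}$. This yields
\[
\int\chi(\partial_{y_1}v)^2\le C\alpha+C\int_{B_{1/2}}|y_1\partial_{y_1}v||\nabla v|\le C\alpha+C\sqrt{\alpha D}.
\]
Thus $D\le C\alpha$, and so $\int_{B_{1/2}}(\partial_{y_2}v)^2\ge cD$ if $c_0$ is small. The direction of the $y_2$-axis was arbitrary. Consequently the matrix
\[
A(x)=\int\nabla_yv\otimes\nabla_yv\;\phi(|x'-x|^2)\,dx'
\]
satisfies $A\ge cD$ on $B_{1/2}$. Also $\|A\|_{C^2(B_{1/2})}\le CD$.

\emph{Step 3: we claim that $|V(x,1)|\le CDh(x)$ for $x\in B_{1/2}$.} Put $\Theta(r)=\theta(x,r)+D$, so that $\Theta(1)\le CD$. Let $s\in[0,1)$ be minimal such that $\Theta\le2\Theta(1)$ on $(s,1]$. If $s>0$, then by \eqref{mono}
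\[
\log2\le\int_s^1|(\log\Theta)'|\,dr\le Ch(x)/s .
\]
In either case $s\le Ch(x)$. By \eqref{mono} again, $|V(x,1)|\le4s\Theta(1)+C\Theta(1)h(x)$, and the claim follows.

\emph{Step 4: the planes $\Pi_a$.} The $y$-component of $V(x,1)$ is $N(x)-A(x)y$, where
\[
N(x)=\int\left(y'\cdot\nabla_yv+(z'-z)\cdot\nabla_zv\right)\nabla_yv\;\phi(|x'-x|^2)\,dx' .
\]
By \eqref{tilt}, $\|N\|_{C^2(B_{1/2})}\le C\sqrt{bD}$. Hence $Y=A^{-1}N$ satisfies
\[
\|Y\|_{C^2(B_{1/2})}\le C\sqrt{b/D},\qquad|y-Y(x)|\le Ch(x)\quad\text{on }B_{1/2}.
\]
As $|y-Y|$ is bounded, we have $|y|^2\le Ch+Cb/D$, which gives \eqref{flat2}. Let $\Pi_a$ be the zero set of the affine map $x\mapsto y-Y(a)-DY(a)(x-a)$. For small $c_0$ the $y$-derivative of this map is within $1/2$ of the identity. So $\Pi_a$ is a plane, and \eqref{flat3} follows from Taylor's theorem.
\end{proof}

\subsection{The Transverse Virial Inequality}
Let $\zeta(x)=(1-|x|^2)_+^2$. Given a plane and a bounded function $m\ge0$ with compact support, set
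\[
\mathcal V(m)=\frac1{2|\mathbb S^{n-1}|}\iint\frac{|y-y'|^2}{|x-x'|^n}\,m(x)m(x')\,dx\,dx' .
\]
Note that $\mathcal V$ is increasing in $m$. For $\sigma\in(0,1)$, let $\psi_\sigma$ be the convex function equal to $|y|^2/2$ for $|y|\le\sigma$ and to $\sigma|y|-\sigma^2/2$ for $|y|>\sigma$.

\begin{lemma}\label{lem:virial}
Suppose the plane meets $B_4$. Let $\bar v\in\R$, $v_1=\Gamma*(\mu1_{B_2})$ and
\[
\mathcal E=\int_{B_4}\psi_\sigma\,d\nu+\sigma\int_{B_4}\left(|v-\bar v|^2+P+|\g|\right).
\]
Then, with $C=C(n)$,
\[
\int_{B_2}\psi_\sigma\,\mu v_1\le C\mathcal E,\qquad\mathcal V\left(\zeta\mu1_{\{|y|\le\sigma\}}\right)\le2\int\zeta^2P+C\mathcal E .
\]
\end{lemma}
\begin{proof}
Write $\psi=\psi_\sigma$ and $I=\|v-\bar v\|_{L^2(B_4)}$. On $B_4$ we have $\psi+|\nabla\psi|\le C\sigma$ and $0\le\Delta\psi\le2$. Testing $-\Delta v=\mu$ gives $\mu(B_3)\le CI$. For $j=2,3$, the function $v-\bar v-\Gamma*(\mu1_{B_j})$ is therefore harmonic in $B_j$ with $L^1(B_j)$ norm at most $CI$. It follows that
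\[
|\nabla(v-v_1)|\le CI\ \text{ on }B_1,\qquad w:=v-\bar v+CI\ge v_1\ \text{ on }B_{5/2}.
\]
Let $\chi$ be a cut-off between $B_2$ and $B_{5/2}$. Since $\Delta(\chi\psi)\ge-C\sigma$,
\[
\int_{B_2}\psi\mu v_1\le\int\chi\psi\mu w=\int\chi\psi\,d\nu-\frac12\int w^2\Delta(\chi\psi)\le C\mathcal E .
\]

Now take $X=\zeta^2\nabla\psi-\psi\nabla\zeta^2$. Then $|X|\le C\sigma$ and $\dv X\le2\zeta^2+C\sigma1_{B_1}$. By \eqref{stat},
\[
-\int\mu X\cdot\nabla v_1\le2\int\zeta^2P+C\mathcal E .
\]
By symmetrisation the left side equals
\[
\frac1{2|\mathbb S^{n-1}|}\int_{B_2}\int_{B_2}\frac{\xi\cdot(X(x)-X(x'))}{|\xi|^n}\mu(x)\mu(x')\,dx\,dx',\qquad\xi=x-x'.
\]
The mixed terms cancel when $\xi\cdot X$ is differentiated along $\xi$, so that
\[
\xi\cdot(X(x)-X(x'))=\int_0^1\left(\zeta^2\,\partial_\xi^2\psi-\psi\,\partial_\xi^2\zeta^2\right)(x'+s\xi)\,ds .
\]
By convexity of $\psi$, the first term is nonnegative and the second is at least $-C(\psi(x)+\psi(x'))|\xi|^2$. The total contribution of the second is therefore at least $-C\int_{B_2}\psi\mu v_1\ge-C\mathcal E$. If $|y|,|y'|\le\sigma$, then $\partial_\xi^2\psi=|y-y'|^2$ on the segment. Moreover $\int_0^1\zeta^2(x'+s\xi)\,ds\ge\zeta(x)\zeta(x')$, because $\zeta$ is log-concave. This proves the lemma.
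\end{proof}

Fix a smooth, radially decreasing function $\Gamma_1\ge0$ supported in $B_1$, and put $\Gamma_r=r^{2-n}\Gamma_1(\cdot/r)$. We normalise $\Gamma_1$ so that
\begin{equation}\label{dec}
\Gamma=\int_0^\infty\Gamma_r\,\frac{dr}r,\quad\text{which means}\quad\int_{\R^{n-2}}\Gamma_r(0,z)\,dz=\frac{|\mathbb S^{n-3}|}{(n-2)|\mathbb S^{n-1}|}=\frac1{2\pi}.
\end{equation}

\begin{lemma}\label{lem:fourier}
Let $r,\eps>0$. If $\sigma\le\sigma_0(n,r,\eps)$ and $m$ is supported in $\{|y|\le\sigma\}$, then
\[
\langle m,\Gamma_r*m\rangle\le2\mathcal V(m)+\eps\|m\|_1^2 .
\]
\end{lemma}
\begin{proof}
Assume $\|m\|_1=1$. Let $j(z)=\int m\,dy$ and $I_N=(2\pi)^{2-n}\int_{|\xi|\le N}|\hat j(\xi)|^2d\xi$. We have $\Gamma_r(y,z)\le\Gamma_r(0,z)$, and the Fourier transform of $\Gamma_r(0,\cdot)$ is integrable and bounded by $1/(2\pi)$. So for some $N=N(n,r,\eps)$,
\[
\langle m,\Gamma_r*m\rangle\le\frac{I_N}{2\pi}+\frac\eps2 .
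\]
The first equality in \eqref{stat} holds for the potential $\Gamma*m$ and the field $X=(y,0)$, since $\nabla\Gamma*m\in L^2$. It gives
\[
\mathcal V(m)=\int|\nabla_z\Gamma*m|^2=(2\pi)^{-n}\iint\frac{|\xi|^2}{(|\eta|^2+|\xi|^2)^2}|\hat m(\eta,\xi)|^2\,d\eta\,d\xi .
\]
Restrict the integral to $|\xi|\le N$ and $|\eta|\le\sigma^{-1/2}$. There $|\hat m(\eta,\xi)|^2\ge|\hat j(\xi)|^2-2\sqrt\sigma$, and the $\eta$-integral of the weight is $\pi/(1+\sigma|\xi|^2)$. Hence $\mathcal V(m)\ge I_N/(4\pi)-C_N\sqrt\sigma$.
\end{proof}

\subsection{Proof of Theorem A: Summation over Scales}
\begin{proof}
Let $0<\eps<1/10$. Choose $L\ge2$ such that
\begin{equation}\label{L}
\int\zeta(a)\zeta(a+\xi)\,da\ge(1-\eps)\|\zeta\|_2^2\qquad\text{for }|\xi|\le1/L.
\end{equation}
We shall choose $\delta>0$ small, depending on $n$, $\eps$ and $L$, and then $E_0$ and $r_0$ small, depending also on $\delta$. As \eqref{A} is invariant under $(\mu,P)\mapsto(s\mu,s^2P)$, we may assume $E=E_0$. Constants $C$ and $c$ depend only on $n$ unless a subscript indicates otherwise. Put
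\[
\mathcal L=\int P\log_+\frac PE,\qquad\mathcal T=E+\mathcal L+\|\g\|_1 .
\]

\emph{Step 1: the total change in density.} Let
\[
Z(x)=\int_0^1\frac{\varpi(x,r)}{\theta(x,r)+Er}\,\frac{dr}r .
\]
The part of $P$ where $P\le Er^{-1/2}$ contributes at most $Cr^{1/2}$ to the quotient. To treat the rest we use Fubini's theorem and the bound
\[
\int_{B_{2r}(x')}\frac{d\nu(x)}{\nu(B_r(x))}\le C,
\]
which follows on covering $B_{2r}(x')$ by balls of radius $r/2$. We obtain
\begin{equation}\label{Z}
\int Z\,d\nu\le CE+C\int_0^1\!\int\left(P1_{\{P>Er^{-1/2}\}}+r|\g|\right)dx\,\frac{dr}r\le C\mathcal T .
\end{equation}
By \eqref{mono}, $r\partial_r\log(\theta+Er+s)\ge(R-C\varpi)/(\theta+Er+s)$ for $s\ge0$. Since $\theta(x,1)\le CE$, it follows that for all integers $l\ge1$,
\begin{equation}\label{budget}
\sup_{r\le1}\log\frac{\theta(x,r)}E\le C(1+Z(x)),\qquad\int_0^1\frac{R+\varpi}{\theta+Er+4^{-l}}\,\frac{dr}r\le C(l+Z(x)).
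\end{equation}

\emph{Step 2: discarding mass.} Let $r_x=\sup\{r>0:\nu(B_r(x))\ge\delta r^{n-2}\}$, with $\sup\emptyset=0$. For small $E/\delta$ we have $r_x\le1/2$. Define
\[
U_r=\int_0^r\Gamma_s*\mu\,\frac{ds}s,\qquad\mu_r(x)=\mu(x)1_{\{r>r_x,\ U_r(x)>1\}}.
\]
By Vitali's lemma there are disjoint balls $B^i=B_{r_i}(x_i)$, with $r_i=r_{x_i}$, such that every $x$ with $r_x>0$ lies in some $B_{3r_i}(x_i)$ with $r_x\le2r_i$. By \eqref{local} and the maximality of $r_i$,
\[
\int\mu(x)U_{r_x}(x)\,dx\le C\sum_i\nu(B_{10r_i}(x_i))\le C\sum_i\nu(B^i).
\]
On $B^i$ we have $\theta(\cdot,2r_i)\ge2^{2-n}\delta$. By \eqref{budget}, $Z\ge1/\eps$ there if $E/\delta$ is small. So the last sum is at most $C\eps\mathcal T$ by \eqref{Z}.

Next, $\langle\mu,\Gamma_r*\mu\rangle\le\langle\mu_r,\Gamma_r*\mu_r\rangle+2\langle\mu-\mu_r,\Gamma_r*\mu\rangle$. The integral of the last term with respect to $dr/r$ is at most $2\int\mu(x)(U_{r_x}(x)+1)\,dx$. From $E=\langle\mu,\Gamma*\mu\rangle$ and \eqref{dec} we conclude that
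\begin{equation}\label{reduce}
E\le\int_0^{r_0}\langle\mu_r,\Gamma_r*\mu_r\rangle\frac{dr}r+C\eps\mathcal T+2\|\mu\|_1+Cr_0^{2-n}\|\mu\|_1^2 .
\end{equation}

\emph{Step 3: localisation.} For $r<r_0$ and $a\in\R^n$ put $\ell=Lr$ and $\zeta_a=\zeta((\cdot-a)/\ell)$. Define the scale-invariant quantities
\begin{gather*}
m(a)=\ell^{2-n}\mu_r(B_\ell(a)),\qquad q(a)=\ell^{2-n}\langle\zeta_a\mu_r,\Gamma_r*(\zeta_a\mu_r)\rangle\le C_Lm(a)^2,\\
\Xi(a)=\left(q(a)-4\ell^{2-n}\int\zeta_a^2P-\eps\,m(a)^2\right)_+ .
\end{gather*}
We shall prove in Steps 4--6 that
\begin{equation}\label{claim}
\int_0^{r_0}\int_{\{m(a)\ge r^{\eps/4}\}}\Xi(a)\,\frac{da}{\ell^2}\,\frac{dr}r\le\eps\mathcal T .
\end{equation}
Let us first deduce the theorem. By \eqref{L},
\[
(1-\eps)\|\zeta\|_2^2\,\langle\mu_r,\Gamma_r*\mu_r\rangle\le\int q(a)\frac{da}{\ell^2}.
\]
The points with $m(a)<r^{\eps/4}$ contribute at most $C_Lr^{\eps/4}\|\mu\|_1$ to the right side. At the other points, the part of $P$ where $P\le Er^{\eps-2}$ contributes at most $C_Lr^\eps\le\eps\,m(a)^2$ to $4\ell^{2-n}\int\zeta_a^2P$. Furthermore,
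\begin{gather*}
\int_0^{r_0}\!\!\int m(a)^2\frac{da}{\ell^2}\frac{dr}r\le C\int_0^\infty\ell^{2-n}\iint_{|x-x'|<2\ell}\mu(x)\mu(x')\,dx\,dx'\,\frac{d\ell}\ell\le CE,\\
\int_0^1\!\!\int P1_{\{P>Er^{\eps-2}\}}\,dx\,\frac{dr}r=\frac{\mathcal L}{2-\eps}.
\end{gather*}
Thus \eqref{reduce} and \eqref{claim} give
\[
E\le\frac{4\mathcal L}{(1-\eps)(2-\eps)}+C\eps\mathcal T+C_\eps\left(\|\mu\|_1+\|\mu\|_1^2\right).
\]
Since $E=E_0$ depends only on $n$ and $\eps$, the term $C_\eps\|\mu\|_1$ is at most $\eps E+C'_\eps\|\mu\|_1^2$. Absorbing $C\eps E$ and renaming $\eps$, we obtain \eqref{A}.

\emph{Step 4: a doubling scale.} By \eqref{local} and the definition of $\mu_r$, whenever $m(a)>0$ we have
\begin{equation}\label{mnu}
m(a)\le C\ell^{2-n}\nu(B_{3\ell}(a)),\qquad\nu(B_s(a))\le C\delta s^{n-2}\quad\text{for }s\ge\ell .
\end{equation}
Fix $r$ and an integer $l$, put $\m=2^{-l}$, and let
\[
\mathcal A_l=\{a:\ \m/2<m(a)\le\m,\ m(a)\ge r^{\eps/4}\}.
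\]
This set is empty unless $r^{\eps/4}\le\m\le C\delta$. We may therefore take $\m$ as small as we wish.

Let $\alpha=1/(40n)$ and $K=64^{2/\alpha}$. Consider the integers $j$ for which
\[
\varrho:=64^{-j}\in[\m^{2\alpha},\m^\alpha],\qquad\text{and put }\lambda=\ell/\varrho.
\]
Their number lies between $\alpha l/6-1$ and $l$. For each $a\in\mathcal A_l$, at least one of them satisfies
\begin{equation}\label{doub}
\nu(B_{16\lambda}(a))\le K\nu(B_{\lambda/4}(a)).
\end{equation}
Indeed, otherwise we could multiply the reverse inequalities and use \eqref{mnu} to get $c\,\m^{-2}\m\le C\m^{-2\alpha n}$, which is false for small $\m$.

Fix $j$, and let $\{a_i\}$ be a maximal $\lambda/4$-separated subset of the points of $\mathcal A_l$ satisfying \eqref{doub}. The balls $B_{\lambda/4}(a_i)$ cover these points, and the balls $B_{\lambda/2}(a_i)$ have bounded overlap.

\emph{Step 5: the estimate in one ball.} Rescale $B_\lambda(a_i)$ to $B_1$, so that $\ell=\varrho$. Let $D$, $h$ and $b$ be as in Lemma \ref{lem:flat}. We claim that
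\begin{equation}\label{ball}
\int_{\mathcal A_l\cap B_{1/4}}\Xi(a)\,\frac{da}{\varrho^2}\le C_L\m^{2\alpha}b .
\end{equation}
If $b>\m^{7/4}$ this is immediate, since the left side is at most $C_L\m^{2-4\alpha}$. Suppose then that $b\le\m^{7/4}$, and let $a\in\mathcal A_l\cap B_{1/4}$. Since $\varrho^{3n}\ge\m^{3/20}$, \eqref{mnu} gives
\begin{equation}\label{small}
b\le\varrho^{2n}\nu(B_{3\varrho}(a)).
\end{equation}
Taking $a=0$ we find $b\le\varrho^{2n}D$, so Lemma \ref{lem:flat} applies. By \eqref{flat2} and \eqref{small}, $\dist(a,\Pi)\le4\varrho$. Hence $\mathcal A_l\cap B_{1/4}$ has measure at most $C\varrho^2$, and \eqref{ball} will follow from
\begin{equation}\label{point}
\Xi(a)\le C\varrho^2b .
\end{equation}

To prove \eqref{point}, consider the cylinder $\mathcal C=\{|y|<\frac1{10},\ |z-z(a)|<\frac1{10}\}$ in the coordinates attached to $\Pi$. It satisfies $B_{4\varrho}(a)\subset\mathcal C\subset B_{1/2}$. Apply Poincar\'e's inequality in $\mathcal C\cap\{|y|>\frac1{20}\}$ and, after a cut-off, the planar inequality $\int w^2\,dy\le\int|y|^2|\nabla w|^2dy$ on each slice. For a suitable constant $\bar v$, this gives
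\begin{equation}\label{L2}
\int_{B_{4\varrho}(a)}|v-\bar v|^2\le C\int_{\mathcal C}|y|^2d\nu\le Cb .
\end{equation}
By \eqref{small} there is a point of $B_{3\varrho}(a)$ at which $h\le\varrho^{2n}$. So $\Pi_a$ meets $B_{4\varrho}(a)$, by \eqref{flat3}.

Now rescale $B_\varrho(a)$ to $B_1$, and apply Lemma \ref{lem:virial} with the plane $\Pi_a$ and $\sigma=\varrho^{n+2}$. By \eqref{flat3}, the rescaled distance to $\Pi_a$ is at most $C(h/\varrho+\varrho\sqrt{b/D})$ on $B_4$. Therefore $\psi_\sigma\le C(\sigma h/\varrho+\varrho^2b/D)$ there. Using \eqref{flat1} and \eqref{L2} we obtain
\[
\mathcal E\le C\sigma\varrho^{-n}b+C\frac{\varrho^2b}D\left(D+\varrho^{2-n}b\right)\le C\varrho^2b .
\]
In these variables $r=1/L$, and $\mu_r\le\mu U_r\le\mu v_1$ on $B_1$. By the first estimate of Lemma \ref{lem:virial},
\[
\mu_r(B_1\cap\{|y|>\sigma\})\le C\sigma^{-2}\mathcal E\le C\varrho^{-3n}b\le C\m^{3/2}.
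\]
Deleting this part of $\mu_r$ changes $q(a)$ by at most $C_L\m^{5/2}$. To the remaining part we apply Lemma \ref{lem:fourier} and then the second estimate of Lemma \ref{lem:virial}. For small $\delta$ this gives
\[
q(a)\le4\int\zeta^2P+C\varrho^2b+\eps\,m(a)^2,
\]
which is \eqref{point}.

\emph{Step 6: summation.} We return to the original variables. By \eqref{mnu}, the number $D$ of Step 5 satisfies $D\ge c\varrho^{n-2}\m\ge2\m^2$. Also $r\le\m^{40}$, so that $5\lambda\le\m^2$. Hence $D\ge Es+4^{-l}$ for $s\le5\lambda$. Summing \eqref{ball} over $i$, we get
\[
\sum_i\int_{\mathcal A_l\cap B_{\lambda/4}(a_i)}\Xi(a)\frac{da}{\ell^2}\le C_L2^{-2\alpha l}\int\frac1\lambda\int_0^{5\lambda}\frac{(R+\varpi)(x,s)}{\theta(x,s)+Es+4^{-l}}\,ds\,d\nu(x).
\]
For fixed $l$ and $j$ we have $dr/r=d\lambda/\lambda$. By Fubini's theorem, \eqref{budget} and \eqref{Z}, the integral of the right side over $\lambda\le1/5$ is at most $C_L\,l\,2^{-2\alpha l}\mathcal T$. Summing over $j$ and $l$, we bound the left side of \eqref{claim} by
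\[
C_L\mathcal T\sum_{2^{-l}\le C\delta}l^2\,2^{-2\alpha l}.
\]
This is at most $\eps\mathcal T$ when $\delta$ is small.
\end{proof}

\section{Proof of Theorem B and Corollary B}
We apply Theorem A at each fixed time, treating $u_t$ as a forcing term. This gives an energy inequality (Lemma \ref{lem:step}), whose iteration bounds $u$ wherever its mean is below the critical level (Lemma \ref{lem:bound}). A monotonicity formula shows that the scaled energy is universally bounded (Lemma \ref{lem:morrey}), and a last iteration carries the bound up to the final time.

By adding dummy variables we may assume that $n\ge3$. We fix $\gamma\in(0,c_f)$, and $\eta$ and $k_0$ as in Lemma \ref{lem:f}. Constants may depend on $n$, $f$ and $\gamma$, but never on the solution.

\subsection{Interior Estimates}
In this subsection $u\ge0$ is a classical solution of the rescaled equation
\[
u_t=\Delta u+\kappa f(u),\qquad0<\kappa\le1,
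\]
on the closure of $Q_1=Q_1(0,0)$. Fix a smooth cut-off $\chi$ between $B_{1/2}$ and $B_1$. Let $b(t)$ be the mean of $u(\cdot,t)$ over $B_1$, and set
\begin{gather*}
\D=\int_{Q_1}\left(|\nabla u|^2+u_t^2\right),\qquad J=\kappa\int_{Q_1}\chi f(u),\qquad\bar u=\fint_{Q_1}u,\\
M=\sup_{|t|<1}b(t),\qquad\mathcal O=\int_{-1}^1\|u(t)-b(t)\|_{L^1(B_1)}^2\,dt .
\end{gather*}
We write $\D(z,r)$, $J(z,r)$, etc.\ for the same quantities computed for $u(x+r\,\cdot,t+r^2\cdot)$, with $\kappa r^2$ in place of $\kappa$. We omit $z$ when it is the origin. By Poincar\'e's inequality and the bound on $u_t$,
\begin{equation}\label{poin}
\sup_{|t|<1}\|u(t)-\bar u\|_{L^1(B_1)}\le C\sqrt\D .
\end{equation}

\begin{lemma}\label{lem:step}
For every $\eps>0$ and $k\ge k_0$,
\[
\D(1/4)\le\eps\D+C_\eps\left[\mathcal O+\left(1+\sqrt\D+(M-\gamma k)_+\right)J+\kappa W(k)\right].
\]
\end{lemma}
\begin{proof}
Fix $t$, and put $X^2=\int_{B_1}(|\nabla u|^2+u_t^2)\,dx$. We apply Theorem A with
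\[
\mu=\kappa\chi f(u),\qquad P=\kappa\chi^2W(u).
\]
We have $\chi(u-b)=v+w$, where $w=\Gamma*\xi$ and
\[
\xi=-\chi u_t-2\nabla\chi\cdot\nabla u-(u-b)\Delta\chi .
\]
Hence $\|\xi\|_2+\|\nabla w\|_2+\|D^2w\|_2\le CX$ and $E\le CX^2$. Testing the equation with $\chi$ gives $\|\mu\|_1\le CX$. The force is
\[
\g=\mu Z-2\kappa\chi W(u)\nabla\chi,\qquad Z=(u-b)\nabla\chi-\nabla w .
\]
Since $\mu\ge0$, we have $\|\mu Z\|_1=\int\nabla v\cdot\nabla|Z|\le CX^2$. So $\|\g\|_1\le C(X^2+\|\mu\|_1)$ by \eqref{Wf}.

Suppose that $E\ge\kappa W(k)$. Then Lemma \ref{lem:f} gives
\[
2\int P\log_+\frac PE\le(1-\eta)\int\mu\chi(u-b)+(b-\gamma k)_+\|\mu\|_1+C\kappa W(k).
\]
Here $\int\mu\chi(u-b)=E+\int v\xi$, and by interpolation $\|v\|_{L^2(B_1)}\le\eps\sqrt E+C_\eps\|\mu\|_1$. Because $\eta>0$, the multiple of $E$ can be absorbed into the left side of \eqref{A}. After renaming $\eps$, we obtain
\[
E\le\eps X^2+C_\eps\left[\left(1+X+(b-\gamma k)_+\right)\|\mu\|_1+\kappa W(k)\right].
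\]
This is also true when $E<\kappa W(k)$. By interpolation again,
\[
\|\nabla w\|_{L^2(B_1)}\le\eps X+C_\eps\|w\|_{L^1(B_1)}\le\eps X+C_\eps\left(\|u-b\|_{L^1(B_1)}+\|\mu\|_1\right).
\]
Therefore
\begin{multline}\label{slice}
\int_{B_{1/2}}|\nabla u|^2\le C\eps X^2+C_\eps\Big[\|u-b\|_{L^1(B_1)}^2\\
+\left(1+X+(b-\gamma k)_+\right)\|\mu\|_1+\kappa W(k)\Big].
\end{multline}

We use \eqref{slice} at the times when $X^2\le\D/\eps$. The other times have measure at most $\eps$. By \eqref{energy}, with $\kappa W$ in place of $W$, the function $t\mapsto\int\chi e$ has total variation at most $C\D$. Its mean is at most $\D$. So at \emph{every} time
\[
\int\chi|\nabla u|^2\le C\D+2\kappa\int\chi W(u)\le C\D+C\|\mu\|_1 .
\]
Integrating in time, we find that $\int_{Q_{1/2}}|\nabla u|^2$ obeys the asserted bound with $C\eps$ in place of $\eps$. Finally, testing the first identity in \eqref{energy} with the square of a space-time cut-off gives
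\begin{equation}\label{ut}
\int_{Q_{1/4}}u_t^2\le C\int_{Q_{1/2}}\left(|\nabla u|^2+\kappa W(u)\right).
\end{equation}
The last term is at most $CJ$, and the proof is complete.
\end{proof}

\begin{lemma}\label{lem:cacc}
$J\le CM$ and $\D(1/2)\le C(1+M)^2$.
\end{lemma}
\begin{proof}
Testing the equation with $\chi$ gives $J\le CM$, and clearly $\mathcal O\le CM^2$. If $Q_r(z)\subset Q_1$, then $M(z,r)\le r^{-n}M$. So Lemma \ref{lem:step} with $k=k_0$ and Young's inequality give
\[
\D(z,r/4)\le2\eps\D(z,r)+C_\eps r^{-2n}(1+M)^2 .
\]
Let $N=\sup\{r^{2n}\D(z,r/2):Q_r(z)\subset Q_1\}$, which is finite. Cover $Q_{r/2}(z)$ by boundedly many cylinders $Q_{r/16}(z_i)$ with $z_i\in Q_{r/2}(z)$, and note that $Q_{r/2}(z_i)\subset Q_1$. We get $N\le C\eps N+C_\eps(1+M)^2$, and it remains to take $\eps$ small.
\end{proof}

\begin{lemma}\label{lem:bound}
For each $\Lambda>0$ there exists $C_\Lambda$ with the following property. If $\D\le\Lambda$, and $k$ satisfies $\kappa W(k)\le1$ and $M+C_\Lambda\le\gamma k$, then $u(0,0)\le M+C_\Lambda$.
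\end{lemma}
\begin{proof}
Since $k\ge C_\Lambda$, we may take $k$ as large as we wish. A subscript $j$ will refer to the radius $4^{-j}$. We have three estimates:
\begin{align}
M_{j+1}&\le M_j+C\sqrt{\D_j},\label{i}\\
J_j&\le Ck^{-1}\left(\D_j+16^{-j}\right)&&\text{if }M_j\le\gamma k,\label{ii}\\
\mathcal O_{j+N}&\le C16^{-N}\D_j+C_N\sqrt{\D_j}\,J_j&&\text{for }N\ge1.\label{iii}
\end{align}
To check them we rescale $Q_{4^{-j}}$ to $Q_1$, so that $\kappa W(k)\le16^{-j}$. Then \eqref{i} follows from \eqref{poin}.

For \eqref{ii}, let $k'=(1+\gamma)k/2$. Where $u\le k'$ we have $f(u)\le CW(k)/k$, by \eqref{fW}. Where $u>k'$ we have $u-b\ge ck$, and testing the equation with $\chi(u-b)_+$ gives $\kappa\int_{Q_1}\chi f(u)(u-b)_+\le C\D$.

For \eqref{iii}, let $w$ be the heat potential of $\kappa\chi f(u)1_{Q_1}$. Then $\|w(t)\|_1\le J\le C\sqrt\D$. The function $u-w$ is caloric in $Q_{1/2}$, so \eqref{poin} gives $|\nabla(u-w)|\le C\sqrt\D$ in $Q_{1/4}$. These two bounds imply \eqref{iii}.

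Now apply Lemma \ref{lem:step} at radius $4^{-j}$ with $\eps=1/8$, and fix $N$ large. If $j\ge N$ and $M_i\le\gamma k$ for all $i\le j$, then, writing $S_j=\D_j+\D_{j-N}$,
\begin{equation}\label{rec}
\D_{j+1}\le\tfrac18S_j+Ck^{-1}\left(1+\sqrt{S_j}\right)\left(S_j+16^{-j}\right)+C16^{-j}.
\end{equation}
Let $\omega=2^{-1/(N+1)}$. We claim that $\D_j\le A\omega^j$ for all $j$, where $A=A(\Lambda)\ge1$. For $j\le N$ this holds if $A$ is large. Suppose that it holds up to some $j\ge N$. By \eqref{i}, $M_i\le M+C\sqrt A\le\gamma k$ for $i\le j$, provided $C_\Lambda\ge C\sqrt A$. Then \eqref{rec} gives
\[
\D_{j+1}\le\left(\tfrac12A+Ck^{-1}A^{3/2}+C\right)\omega^{j+1}\le A\omega^{j+1},
\]
if first $A$ and then $C_\Lambda$ are chosen large. This proves the claim. Hence $u(0,0)=\lim M_j\le M+C_\Lambda$.
\end{proof}

\subsection{A Universal Bound for the Scaled Energy}
We return to solutions of \eqref{nhe} in $\Omega\times(0,T)$. Constants may now depend also on $\Omega$, $T$ and the compact set $\K\subset\Omega\times(0,T]$.

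\begin{lemma}\label{lem:morrey}
There exist $C$ and $r_1>0$ such that every solution satisfies
\[
\D(z,r)+r^{-n}\int_{Q_r(z)}f(u)\le C
\]
whenever $z=(x,t)\in\K$, $r\le r_1$ and $t+16r^2\le T$.
\end{lemma}
\begin{proof}
We begin with a crude bound. Suppose that $r\le1$ and $\overline{Q_{2r}(z)}\subset\Omega\times(0,T)$. Let $\chi_r$ be a cut-off between $B_r(x)$ and $B_{2r}(x)$, and let $y=\int u\chi_r^4/\int\chi_r^4$. Since $f(u)\ge u^2-C$ and $|\Delta\chi_r^4|\le Cr^{-2}\chi_r^2$, we have $y'\ge\frac12y^2-Cr^{-4}$. As $y$ remains finite, it follows that
\begin{equation}\label{kaplan}
M(z,r)\le Cr^{-2}.
\end{equation}
Together with Lemma \ref{lem:cacc}, this shows that the integral of $u+f(u)+|\nabla u|^2+u_t^2$ over the part of any fixed compact set lying in $\{t\le T-\tau\}$ is at most $C\tau^{-C}$.

Let $G_\tau$ be the heat kernel, and let $\psi$ be a fixed cut-off with small support, equal to $1$ near the origin. For $z=(x,t)$ near $\K$ with $t\le T$, and for small $\tau>0$, write
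\[
\langle h\rangle=\langle h\rangle_{z,\tau}=\int h(x',t-\tau)\,(\psi G_\tau)(x'-x)\,dx' .
\]
Terms in which a derivative falls on $\psi$ carry a factor $e^{-c/\tau}$. By the crude bound they are of the form $\err(\tau)$, which will denote any function satisfying $\int_0^\tau|\err(s)|\,ds/s\le C\tau$. Set
\[
\Theta=\tau\langle e\rangle,\qquad N=\tau\langle f(u)\rangle,\qquad w=\tau u_t-\tfrac12(x'-x)\cdot\nabla u .
\]
We differentiate $\Theta$, using both identities in \eqref{energy} as in \cite{St}, and we integrate by parts in $\langle w\rangle$. This gives
\[
\tau\Theta'=\langle w^2\rangle-\tau\langle W(u)\rangle+\err,\qquad\langle w^2\rangle\ge\langle w\rangle^2\ge\tfrac12N^2+\err .
\]
Splitting according to whether $W(u)\le\tau^{-1/2}$, we obtain from \eqref{Wf} that
\[
\tau\langle W(u)\rangle\le\tau^{1/2}+C|\log\tau|^{\frac1p-1}N\le\tau^{1/2}+\tfrac14N^2+C|\log\tau|^{\frac2p-2}.
\]
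Because $p>2$, the last term is integrable near zero with respect to $d\tau/\tau$. By the crude bound there is a $\tau_1$, comparable to a fixed small number, with $\Theta(\tau_1)\le C$. Hence
\[
\Theta(\tau)+\tfrac14Y(\tau)\le C_1\quad\text{for }\tau\le\tau_1,\qquad\text{where }Y(\tau)=\int_\tau^{\tau_1}N(s)^2\,\frac{ds}s .
\]

On the other hand $\Theta\ge-CN$ by \eqref{Wf}. So $-\tau Y'\ge c(Y-4C_1)_+^2$. If $Y$ ever exceeded $4C_1$, it would become infinite at a positive value of $\tau$, which is impossible. Thus $Y\le4C_1$. Moreover $\tau\langle|\nabla u|^2\rangle\le C+CN$.

We use these two bounds with centre $(x,t+8r^2)$ and $4r^2\le\tau\le12r^2$. They give $\int_{Q_{2r}(z)}(|\nabla u|^2+f(u))\le Cr^n$. The bound for $u_t$ follows from \eqref{ut}.
\end{proof}

We call the cylinders in Lemma \ref{lem:morrey} \emph{admissible}, where the lemma is applied on a neighbourhood of $\K$ in $\Omega\times(0,T]$. By \eqref{poin} and a chain of overlapping cylinders,
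\begin{equation}\label{chain}
|\bar u(z,r)-\bar u(z',r')|\le C\left(1+d(z,z')/r\right)^2
\end{equation}
for nearby admissible cylinders of comparable radii.

Let $m_z(\tau)=\langle u\rangle_{z,\tau}$, with the support of $\psi$ small enough. Then $-m_z'=\langle f(u)\rangle+\err/\tau$, so that
\begin{equation}\label{duh}
m_z(\tau')-m_z(\tau)=\int_{\tau'}^\tau\langle f(u)\rangle_{z,s}\,ds+O(\tau),\qquad0<\tau'<\tau .
\end{equation}
Also $m_z(0+)=u(z)$ if $t<T$. Cover the domain of integration in $m_z(\tau)$ by admissible cylinders of radius $\sqrt\tau/4$. By \eqref{poin}, \eqref{chain} and the decay of $G_\tau$,
\begin{equation}\label{mM}
\left|m_z(\tau)-\bar u\left((x,t-\tau),\sqrt\tau/4\right)\right|\le C .
\end{equation}
Here the error due to $1-\langle1\rangle=O(e^{-c/\tau})$ is controlled by \eqref{kaplan}.

\subsection{Proof of Theorem B(a): The Harnack Inequality}
\begin{proof}
Let $z=(x,t)$ and $d=d(z,z')$. As $u\ge0$, we may assume that $d$ is small. Define $k$ by $W(k)=d^{-2}$, and let $C_*$ be a large constant. If $u(z')\ge\gamma k-C_*$, then \eqref{B} holds by \eqref{inv}. We suppose therefore that $u(z')<\gamma k-C_*$, and show that $u(z)\le u(z')+C$.

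Put
\[
\tau_j=4^{-j}d^2,\qquad\rho_j=2^{-j/2}d,\qquad H_j=\max_{|y-x|\le\rho_j}m_{(y,t)}(\tau_j).
\]
By \eqref{chain}, \eqref{mM} and \eqref{duh},
\[
H_0\le m_{z'}(d^2)+C\le u(z')+C .
\]
We claim that there are constants $C_2$ and $C_3$, independent of $C_*$, such that
\begin{equation}\label{ind}
H_j\le\gamma k-C_2\quad\Longrightarrow\quad H_{j+1}\le H_j+C_34^{-j}.
\end{equation}

Let $|y-x|\le\rho_j$ and $\tau_{j+1}\le\tau\le\tau_j$. By \eqref{poin}, \eqref{chain} and \eqref{mM},
\[
M\left((y,t-\tau),\sqrt\tau/4\right)\le H_j+C .
\]
If $C_2$ is large, Lemmas \ref{lem:morrey} and \ref{lem:bound}, with $\kappa=\tau/16$, give $u(y,t-\tau)\le\gamma k\le k-1$. By \eqref{fW}, $f(u(y,t-\tau))\le d^{-2}$.

Now let $|y-x|\le\rho_{j+1}$, and consider the integral $\int_{\tau_{j+1}}^{\tau_j}\langle f(u)\rangle_{(y,t),s}\,ds$. We have just shown that $B_{\rho_j}(x)$ contributes at most $\tau_jd^{-2}=4^{-j}$ to it. The rest of the domain of integration is at distance at least $c2^{j/2}\sqrt{\tau_j}$ from $y$. Covering it by admissible cylinders and using Lemma \ref{lem:morrey}, we see that it contributes at most $C\exp(-c2^j)$. So \eqref{ind} follows from \eqref{duh}.

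If $C_*$ is large, \eqref{ind} and induction give $H_j\le H_0+2C_3$ for all $j$. Therefore $u(z)=\lim m_z(\tau_j)\le u(z')+C$.
\end{proof}

\subsection{Proof of Theorem B(b): Optimality}

\begin{lemma}\label{lem:radial}
Let $f$ satisfy {\bf(S)}, and let $u_K$ be the radial solution of $-\Delta u=f(u)$ in the plane with $u_K(0)=K$. There exists $R_0>0$ such that $u_K>0$ in $B_{R_0}$ for all large $K$.
\end{lemma}
\begin{proof}
The function $m=-ru_K'$ is positive and increasing, so $u_K$ has a first zero $R$. Since $(m^2/2+r^2W(u_K))'=2rW(u_K)$ and $m'=rf(u_K)$, \eqref{Wf} gives $m(R)^2\le Cm(R)$. Hence $u_K(r)\le C\log(R/r)$.

Suppose that $R\le1$, and regard $u_K(R\,\cdot)$ as a steady solution in three dimensions with $\kappa=R^2$. Then $M\le C$, and so $\D(1/2)\le C$ by Lemma \ref{lem:cacc}. By Lemma \ref{lem:bound} on $Q_{1/2}$, with a fixed large $k$, either $K\le C$ or $R^2W(k)>1$.
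\end{proof}

\begin{proof}[Proof of Theorem B(b)]
Let $\beta=fF$. Then $\beta'\to0$ and $(\log f)'\sim1/\beta$ at infinity. Also $(f^2F)'\sim f$, so that $\beta\sim W/f\to0$. Let $\gamma>c_f$.

Suppose first that $c_f=1$. For $t$ near $T$, the solution $U(t)=F^{-1}(T-t)$ satisfies $f(U)=\beta(U)/(T-t)\le1/(T-t)$. Thus $U(t)\le f^{-1}(1/(T-t))$. Letting $z$ tend to the blow-up time, we see that \eqref{B} fails.

Suppose now that $c_f<1$. Choose $K_j\ge k_j\to\infty$ with
\[
K_j-\frac{2W(K_j)}{f(K_j)}\log\frac{W(K_j)}{W(k_j)}=(c_f+o(1))k_j .
\]
By \eqref{super}, $K_j\le Ck_j$. Let $u_j=u_{K_j}$ and $\lambda_j=F(K_j)^{1/2}$. Since $f(K+\beta(K)s)/f(K)\to e^s$ locally uniformly as $K\to\infty$,
\[
\frac{u_j(\lambda_jr)-K_j}{\beta(K_j)}\longrightarrow-2\log\left(1+\frac{r^2}8\right)\qquad\text{in }C^1_{\rm loc}.
\]
Moreover $\lambda_j^2W(K_j)\sim\beta(K_j)^2\to0$, and $-ru_j'$ is increasing. Hence $-ru_j'\ge(4-o(1))\beta(K_j)$ for $r\ge W(K_j)^{-1/2}$. At the distance $d_j=W(k_j)^{-1/2}$ we obtain
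\[
u_j(d_j)\le K_j-(2-o(1))\beta(K_j)\log\frac{W(K_j)}{W(k_j)}=(c_f+o(1))k_j .
\]
On the other hand, $\min\{u_j(0),\gamma f^{-1}(d_j^{-2})\}\ge\min\{1,\gamma\}(k_j-1)$ by \eqref{inv}. By Lemma \ref{lem:radial}, the $u_j$ are solutions on a fixed ball in any dimension $n\ge2$. They violate \eqref{B}.
\end{proof}

\subsection{Proof of Corollary B: Nondegeneracy}
\begin{proof}
If $a$ is not a blow-up point, then $u$ extends continuously near $(a,T)$ by parabolic regularity. If it is, apply \eqref{B} along a sequence $z_j\to(a,T)$ with $u(z_j)\to\infty$. This gives \eqref{lower}, and in particular $u\to\infty$ at $(a,T)$. Part (a) follows.

By Lemma \ref{lem:morrey}, $f(u)\le Cr^{-2}$ on at least half of any admissible cylinder of radius $r$. So $\bar u\le f^{-1}(Cr^{-2})+C$ on such a cylinder, by \eqref{poin}. Since $(\log W)'\ge c$, \eqref{inv} shows that $f^{-1}(Cy)\le f^{-1}(y)+C'$. Taking $r=\sqrt{T-t}/4$, and using \eqref{poin} and \eqref{chain}, we obtain \eqref{upper}.
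\end{proof}

\section{Proof of Theorem C and Corollary C}
We deduce equicontinuity from the Harnack inequality, and the size of the singular set from the energy bound. For the minimal solution it then suffices to find an approximation by classical solutions of the same equation.

\subsection{Proof of Theorem C: Compactness}
\begin{proof}
By Corollary B, \eqref{B} extends to $t=T$. Given $A>0$ and a compact set, \eqref{B} provides $d_A>0$ such that, for $z$ in that set and $d(z,z')\le d_A$,
\[
u(z)\ge A\ \Rightarrow\ u(z')\ge A-C,\qquad u(z)\le A\ \Rightarrow\ u(z')\le A+C .
\]
In the second case, interior estimates give a modulus of continuity at $z$ independent of $u$. The solutions are therefore equicontinuous as maps into $[0,\infty]$. By the Arzel\`a--Ascoli theorem a subsequence $u_j$ converges locally uniformly. The limit $u$ is a classical solution wherever it is finite.

By Lemma \ref{lem:morrey} and \eqref{kaplan}, the $u_j$ are bounded in $H^1_{\rm loc}(\Omega\times(0,T))$. Testing the equation with $u_j$ times a cut-off shows that $u_jf(u_j)$ is bounded in $L^1_{\rm loc}$. Thus $f(u_j)$ is locally uniformly integrable, and (a) follows.

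Let $\eps>0$. If $\D(z,r)\le r^\eps$ for all small $r$, then by Poincar\'e's inequality $\bar u(z,r)$ stays bounded as $r\to0$. By continuity, $u(z)<\infty$. Hence for each $z\in\Sigma$ there are arbitrarily small $r$ with
\[
\int_{Q_r(z)}\left(|\nabla u|^2+u_t^2\right)\ge r^{n+\eps}.
\]
By Vitali's lemma, $\Sigma$ has locally finite $(n+\eps)$-dimensional parabolic Hausdorff measure. This proves (b).

Finally, any limit as $K\to\infty$ of the solutions in Lemma \ref{lem:radial} is radially decreasing and locally integrable, and is infinite at the origin. In $\R^n$ its singular set is a piece of $\{0\}\times\R^{n-2}\times(0,T)$, which has parabolic dimension $n$.
\end{proof}

\subsection{Proof of Corollary C: The Cauchy Problem}
\begin{proof}
(a) Following \cite{BCMR}, let $\Psi_\eps(s)=F^{-1}(F(s)+\eps)$, with $\Psi_\eps(0)=0$. This function is bounded and increasing, satisfies $\Psi_\eps'f=f(\Psi_\eps)$, and increases to the identity as $\eps\downarrow0$. It is concave because $f$ is convex.

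Let $w$ be any nonnegative integral solution, and put
\[
w_k=S(t)\min\{\varphi,k\}+\int_0^tS(t-s)\min\{f(w(s)),k\}\,ds .
\]
Then $w_k\uparrow w$. By concavity,
\[
(\partial_t-\Delta)\Psi_\eps(w_k)\ge\Psi_\eps'(w_k)\min\{f(w),k\}\ge\Psi_\eps'(w)\min\{f(w),k\}.
\]
Writing this in integral form and letting $k\to\infty$, we find that $\Psi_\eps(w)$ is a bounded integral supersolution with datum $\Psi_\eps(\varphi)$. The bounded classical solution $u_\eps$ with this datum therefore exists on $(0,T)$, and $u_\eps\le\Psi_\eps(w)\le w$. As $\eps\downarrow0$, the $u_\eps$ increase to an integral solution with datum $\varphi$. It lies below $w$, so it is the minimal one. Now apply Theorem C.

(b) Choose $(x_j,t_j)$ with $t_j\to T$ and $u(x_j,t_j)\to\infty$. Apply \eqref{B} in $B_2(x_j)\times(0,T)$, where the constant is independent of $j$. For each small $r$ and all large $j$ we get
\[
u(\cdot,T)\ge\gamma f^{-1}(r^{-2})-C\qquad\text{on }B_{r/2}(x_j).
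\]
By \eqref{inv} and $\Phi\gtrsim f$, there is an $A$, independent of $r$, such that $\Phi(Au(\cdot,T))\ge r^{-2n}$ on this ball. Thus $\int\Phi(Au(\cdot,T))\ge cr^{-n}$ for all small $r$, and the integral is infinite.
\end{proof}

\section{Applications}
We evaluate the constants for the rapidly growing examples of \cite{FHL}. As seen in the proof of Theorem B(b), the condition $f'F\to1$ implies $W/f\sim1/(\log f)'$, and hence $\log W\sim\log f$. In that case
\[
p_f=\liminf_{u\to\infty}\frac{u(\log f)'(u)}{\log f(u)}.
\]
In particular, by Karamata's theorem, assumption {\bf(G)} of \cite{FHL} with a finite index $\rho$ gives $p_f=\rho$.

\subsection{Exponential Nonlinearity}
Let $f(u)=u^m\exp(u^p)$ with $m\ge1$ and $p>2$. Substituting $u=\lambda k$ in \eqref{cf}, we find
\[
c_f=\min_{\lambda\ge1}\left[\left(1-\frac2p\right)\lambda+\frac2p\,\lambda^{1-p}\right]=2^{1/p}\left(\frac{p-2}{p-1}\right)^{1-1/p}.
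\]
Thus, in every dimension and at every blow-up point,
\[
\liminf_{(x,t)\to(a,T)}\frac{u(x,t)}{\left|\log\left(|x-a|^2+T-t\right)\right|^{1/p}}\ge2^{1/p}\left(\frac{p-2}{p-1}\right)^{1-1/p}.
\]
The constant tends to $0$ as $p\downarrow2$ and to $1$ as $p\to\infty$. For $n\ge2$ it is the sharp threshold for \eqref{B}, and it does not depend on $n$. In this sense the Trudinger--Moser growth is critical in every dimension $n\ge2$.

\subsection{Doubly Exponential Nonlinearity}
Let $f(u)=u^m\exp\exp(u^p)$ with $m,p\ge1$. Here $p_f=\infty$ and $c_f=1$, so the bounds \eqref{lower} and \eqref{upper} agree to leading order. At every blow-up point of every solution,
\[
\frac{u(a+y\sqrt{T-t},t)}{\left(\log\log\frac1{T-t}\right)^{1/p}}\longrightarrow1\qquad\text{in }L^1_{\rm loc}(\R^n_y)\ \text{ as }t\to T .
\]

\subsection{Nonlinearities of Arbitrarily Rapid Growth}
Whenever $p_f=\infty$ we obtain in the same way that
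\[
\frac{u(a+y\sqrt{T-t},t)}{f^{-1}(1/(T-t))}\longrightarrow1\qquad\text{in }L^1_{\rm loc}(\R^n_y).
\]
This covers the nonlinearities $u^mJ(u)$ constructed in \cite[Lemma 7.2]{FHL}, which exceed any prescribed rate of growth. Indeed, for these $f'F\to1$, and $(\log J)'$ is increasing and rapidly varying. By dominated convergence $\log J(u)=o\left(u(\log J)'(u)\right)$, and so $p_f=\infty$.

\end{document}
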